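# A direct proof of the Andruskiewitsch–Mombelli classification of exact module categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andruskiewitsch and Mombelli classified the indecomposable exact module categories over a finite-dimensional Hopf algebra $H$ by right $H$-simple comodule algebras. We prove this using only duality for $H$-modules and classical Morita theory. The algebra is the endomorphism algebra of a smallest nonzero module functor to vector spaces. The converse, usually deduced from Skryabin's projectivity theorem, follows from one dimension inequality. The same inequality gives a short proof that simple algebras in finite tensor categories are exact.

## 1. The theorem

Let $H$ be a finite-dimensional Hopf algebra over a field $k$, with antipode $S$. All algebras and modules are finite-dimensional, and all categories, functors and actions are $k$-linear.

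A *module category* is a finite abelian category $\mathcal M$ with an action $\otimes:\operatorname{Rep}H\times\mathcal M\to\mathcal M$ that is exact in each variable. It is *exact* if $P\otimes M$ is projective for every projective $H$-module $P$ and every $M\in\mathcal M$. It suffices to check this for $P=H$. It is *indecomposable* if it is nonzero and is not a direct sum of two nonzero module categories.

Let $K$ be a left $H$-comodule algebra, with coaction $\lambda(a)=a_{-1}\otimes a_0$. Then $K\text{-mod}$ is a module category, with
$$a\cdot(x\otimes v)=a_{-1}x\otimes a_0v. \tag{1}$$
A *(right) $H$-ideal* is a (right) ideal that is also a subcomodule. We call $K\ne0$ *(right) $H$-simple* if its only (right) $H$-ideals are $0$ and $K$. Right $H$-simple algebras are $H$-simple. The *coinvariants* are $K^{\operatorname{co}H}=\{a:\lambda(a)=1\otimes a\}$.

Two comodule algebras $K,L$ are *equivariantly Morita equivalent* if some invertible $(L,K)$-bimodule $P$ has a left $H$-comodule structure satisfying
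$$\lambda(lpa)=\lambda(l)\lambda(p)\lambda(a)\qquad(l\in L,\ p\in P,\ a\in K). \tag{2}$$

**Theorem.**

**(a)** Every indecomposable exact module category is equivalent to $K\text{-mod}$ for a right $H$-simple comodule algebra $K$. For any such $K$, the algebra $K^{\operatorname{co}H}$ is a division algebra, and it equals $k$ if $k$ is algebraically closed.

**(b)** If $K$ is $H$-simple, then $K\text{-mod}$ is indecomposable and exact.

**(c)** The module categories $K\text{-mod}$ and $L\text{-mod}$ are equivalent if and only if $K$ and $L$ are equivariantly Morita equivalent.

Thus, over an algebraically closed field, indecomposable exact module categories are classified by right $H$-simple comodule algebras with trivial coinvariants, up to equivariant Morita equivalence.

### Previous proofs

The theorem is due to Andruskiewitsch and Mombelli [AM, Theorem 3.3 and Propositions 1.18, 1.20, 1.24], for $k$ algebraically closed of characteristic zero. Their proof of (a) starts from the theorem of Ostrik and Etingof–Ostrik [O, EO] that realizes $\mathcal M$ as modules over an internal endomorphism algebra. They identify internal Homs with Yan–Zhu stabilizers and prove a double stabilizer theorem. That step uses Hopf modules, the Heisenberg double, the double centralizer property of quasi-Frobenius algebras, and Skryabin's projectivity theorem [S, Theorems 3.5 and 4.2]. Part (b) is also deduced from Skryabin's theorem.

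The simplest later proof of (a) that I know is that of Nakamura, Shibata and Shimizu [NSS, §3], who work over any field. It uses the realization of module categories by internal algebras, Morita theory for algebras in finite tensor categories, and a duality between the 2-categories of module categories over $H$-modules and over $H$-comodules. They quote the exactness of simple algebras from [S] and from Coulembier, Stroiński and Zorman [CSZ], who proved it for all finite tensor categories by developing a Jacobson radical for algebra objects.

### What is new

The statement is known. The contribution is a proof in which two short arguments replace this machinery.

* **For (a)**, we take a smallest nonzero module functor $\mathcal M\to\mathrm{Vec}$ and let $K$ be its endomorphism algebra. A nontrivial right $H$-ideal $I$ would give the smaller module functor $V\mapsto IV$. No internal algebra, dual category, stabilizer or projectivity theorem is needed.
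* **For (b)**, we show that the modules $V$ maximizing $\dim\operatorname{Hom}_K(H\otimes W,V)/\dim V$ are closed under subquotients and tensoring. Simplicity then forces this ratio to be constant, which makes $H\otimes W$ projective.

The supporting ideas have precedents. Module functors to $\mathrm{Vec}$ form the dual category used in [NSS]. Lemma 1 is an explicit form of a standard property of the internal Hom [O]. Lemma 2 adapts arguments from [EO, §3], Lemma 3 is the usual Tannakian reconstruction, and the proof of (c) is essentially that of [AM]. The idea of maximizing a ratio comes from Skryabin, who applies it to lengths modulo maximal ideals and then studies ideals of relations among generators. Dimension inequalities are also used by Coulembier and Heng [CH, Lemma 3.11 and Remark 3.13] to study projective summands of $P\otimes M$.

All the lemmas are proved below. The proofs of (a) and (b) share only Lemma 1.

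## 2. Preliminaries

We suppress associativity and unit constraints. A *module functor* is a functor $F$ with natural isomorphisms $F(X\otimes M)\cong X\otimes F(M)$ compatible with those constraints. No exactness is assumed. The category $\mathrm{Vec}$ of finite-dimensional vector spaces is a module category under the ordinary tensor product.

We use two textbook facts; see [EGNO, Chapters 1, 5 and 7].

**Duality.** The antipode is bijective. Write $X^*$ and ${}^*X$ for the dual space of an $H$-module $X$, with $H$ acting through $S$ and $S^{-1}$ respectively. In any module category, evaluation and coevaluation give adjunctions
$$
\begin{aligned}
\operatorname{Hom}(N,X\otimes M)&\cong\operatorname{Hom}(X^*\otimes N,M),\\
\operatorname{Hom}(X\otimes M,N)&\cong\operatorname{Hom}(M,{}^*X\otimes N).
\end{aligned}\tag{3}
$$

**Morita theory.** An exact faithful functor $F$ from a finite abelian category to $\mathrm{Vec}$ lifts to an equivalence with $K\text{-mod}$, where $K=\operatorname{End}(F)$ is finite-dimensional. Up to isomorphism, the equivalences $K\text{-mod}\to L\text{-mod}$ are the functors $P\otimes_K-$ with $P$ an invertible bimodule.

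For an element $x$ of a module, $\hat x$ denotes the map $h\mapsto hx$ from the regular module. From (1) and $h_2S^{-1}(h_1)=\varepsilon(h)1$ we get
$$x\otimes av=a_0\cdot\bigl(S^{-1}(a_{-1})x\otimes v\bigr). \tag{4}$$

**Lemma 1.** *For any object $W$ of a module category $\mathcal M$, the functor $F_W=\operatorname{Hom}(H\otimes W,-):\mathcal M\to\mathrm{Vec}$ is a module functor. It is nonzero if $W\neq0$.*

*Proof.* Define natural maps
$$b:X\otimes F_W(M)\to F_W(X\otimes M),\qquad x\otimes f\mapsto(\hat x\otimes f)\circ(\Delta\otimes\mathrm{id}_W).$$
They respect associativity because $\widehat{x\otimes y}=(\hat x\otimes\hat y)\Delta$ and $\Delta$ is coassociative. They respect the unit because $\hat 1=\varepsilon$ for $1\in k$.

To see that $b$ is bijective, let $X_0^*$ be the space $X^*$ with trivial action. The map
$$X_0^*\otimes H\to X^*\otimes H,\qquad \xi\otimes h\mapsto h_1\xi\otimes h_2,$$
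is an isomorphism of $H$-modules, with inverse $\xi\otimes h\mapsto S^{-1}(h_1)\xi\otimes h_2$. Together with (3) it gives
$$F_W(X\otimes M)\cong\operatorname{Hom}(X^*_0\otimes H\otimes W,M)\cong X\otimes F_W(M).$$
This isomorphism sends $b(x\otimes f)$ to $x\otimes f$, since $\langle h_1\xi,h_2x\rangle h_3=\langle\xi,x\rangle h$. So $b$ is its inverse.

Finally, $F_W(W)$ contains the epimorphism $\varepsilon\otimes\mathrm{id}_W$. ∎

## 3. Proof of (a)

**Lemma 2.** *If $\mathcal M$ is exact and indecomposable, every nonzero module functor $F:\mathcal M\to\mathrm{Vec}$ is exact and faithful.*

*Proof.* Let $E$ be a short exact sequence in $\mathcal M$. Then $H\otimes E$ is a short exact sequence of projectives, so it splits. Hence $F(H\otimes E)\cong H\otimes F(E)$ is exact, and so is $F(E)$.

The same splitting shows that $\operatorname{Hom}(-,{}^*H\otimes N)\cong\operatorname{Hom}(H\otimes-,N)$ is exact for every $N$. So the counit and its transpose give maps
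$$H\otimes N\twoheadrightarrow N\hookrightarrow{}^*H\otimes N$$
in which the first object is projective and the last is injective.

Let $\mathcal N$ consist of the objects killed by $F$, and let $\mathcal N'$ consist of the objects with no composition factor in $\mathcal N$. Both classes are closed under subquotients and extensions, and there are no nonzero maps between them in either direction. The class $\mathcal N$ is stable under the action. Moreover,
$$M\in\mathcal N'\iff\operatorname{Hom}(N,M)=0\text{ for all }N\in\mathcal N. \tag{5}$$
Indeed, if a subobject $M'\subseteq M$ has a simple quotient $T\in\mathcal N$, then $H\otimes T\twoheadrightarrow T$ lifts to a nonzero map $H\otimes T\to M'$. By (5) and (3), $\mathcal N'$ is also stable under the action.

Given $M$, let $N$ be its largest subobject in $\mathcal N$. Then $M/N\in\mathcal N'$ by (5). Extend the embedding $N\hookrightarrow J={}^*H\otimes N$ to a map $g:M\to J$. The induced map $M/N\to J/N$ vanishes, since $J/N\in\mathcal N$. So $g$ retracts $M$ onto $N$, and $M\cong N\oplus M/N$.

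Thus $\mathcal M=\mathcal N\oplus\mathcal N'$. Since $F\ne0$, indecomposability gives $\mathcal N=0$. An exact functor that kills no nonzero object is faithful. ∎

**Lemma 3.** *Let $F:\mathcal M\to\mathrm{Vec}$ be an exact faithful module functor. Then $K=\operatorname{End}(F)$ is a comodule algebra, and $F$ lifts to an equivalence of module categories $\mathcal M\simeq K\text{-mod}$.*

*Proof.* By Morita theory we may assume that $\mathcal M=K\text{-mod}$ as a category and that $F$ is the forgetful functor. The module structure of $F$ then identifies the action of $X$ on $V$ with a $K$-module structure on the vector space $X\otimes V$. This structure is natural in $X$ and $V$, and the associativity and unit constraints become the usual identifications of vector spaces.

Put $\lambda(a)=a\cdot(1\otimes1)\in H\otimes K$. By naturality, $\hat x\otimes\hat v:H\otimes K\to X\otimes V$ is $K$-linear, which gives formula (1). In particular,
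$$\lambda(aa')=a\cdot\lambda(a')=\lambda(a)\lambda(a'),\qquad\lambda(1)=1\otimes1.$$
Computing $a\cdot(1\otimes1\otimes1)$ on both sides of $(H\otimes H)\otimes K=H\otimes(H\otimes K)$ gives $(\Delta\otimes\mathrm{id})\lambda=(\mathrm{id}\otimes\lambda)\lambda$. Computing $a\cdot(1\otimes1)$ in $k\otimes K=K$ gives $(\varepsilon\otimes\mathrm{id})\lambda=\mathrm{id}$. ∎

*Proof of (a).* Fix a nonzero object $W\in\mathcal M$. Nonzero module functors $F:\mathcal M\to\mathrm{Vec}$ exist by Lemma 1. Choose one with $\dim F(W)$ minimal. By Lemmas 2 and 3, we may assume that $\mathcal M=K\text{-mod}$ for a comodule algebra $K$, and that $F$ is the forgetful functor.

Let $I$ be a right $H$-ideal of $K$. Since $\lambda(I)\subseteq H\otimes I$, we have
$$I\cdot(X\otimes V)=X\otimes IV.$$
Here $\subseteq$ follows from (1), and $\supseteq$ from (4). Consequently
$$F'(V)=IV\qquad\text{and}\qquad F''(V)=V/IV$$
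are module functors to $\mathrm{Vec}$. Their values on $K$ are $I$ and $K/I$. If $0\ne I\ne K$, both functors are nonzero. Lemma 2 then gives $F''(W)\neq0$, so $\dim F'(W)<\dim F(W)$, contrary to minimality. Hence $K$ is right $H$-simple.

Finally, let $K$ be any right $H$-simple comodule algebra and let $0\neq a\in K^{\operatorname{co}H}$. Then $aK$ is a nonzero right $H$-ideal, so $aK=K$. Thus $a$ is invertible, and its inverse is coinvariant. So $K^{\operatorname{co}H}$ is a finite-dimensional division algebra, and it equals $k$ when $k$ is algebraically closed. ∎

## 4. Proof of (b)

Let $K$ be $H$-simple. Call a class of $K$-modules *closed* if it is closed under submodules, quotients, finite direct sums and the functors $X\otimes-$.

**Lemma 4.** *A closed class $\mathcal Z$ containing a nonzero module contains every module.*

*Proof.* Let $J\neq K$ be the common annihilator of the modules in $\mathcal Z$. For $a\in J$ and $v\in V\in\mathcal Z$, we have $H\otimes V\in\mathcal Z$, so
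$$0=a\cdot(1\otimes v)=a_{-1}\otimes a_0v.$$
Expanding the first factor in a basis of $H$ shows that $\lambda(a)\in H\otimes J$. So $J$ is an $H$-ideal, and $J=0$. Being finite-dimensional, $K$ therefore embeds in a finite direct sum of members of $\mathcal Z$. Hence $\mathcal Z$ contains $K$ and all quotients of the modules $K^n$. ∎

*Proof of (b).* A direct summand of the module category $K\text{-mod}$ is a closed class. So Lemma 4 gives indecomposability.

To prove exactness, fix a module $W$. There are finitely many simple modules $T$ up to isomorphism, so we can define
$$r=\max_{T\text{ simple}}\frac{\dim F_W(T)}{\dim T},\qquad \delta(V)=r\dim V-\dim F_W(V).$$
Since $F_W$ is left exact, every exact sequence $0\to V'\to V\to V''\to0$ gives
$$\delta(V)\ \ge\ \delta(V')+\delta(V''), \tag{6}$$
with equality if and only if $F_W(V)\to F_W(V'')$ is onto. We have $\delta\geq0$ on simple modules, hence on all modules by (6).

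Consider the class $\mathcal Z=\{V:\delta(V)=0\}$. It is closed under direct sums. It is closed under submodules and quotients by (6) and $\delta\geq0$. It is closed under tensoring because Lemma 1 gives
$$\delta(X\otimes V)=(\dim X)\,\delta(V).$$
It contains a simple module attaining the maximum $r$. By Lemma 4, $\delta$ vanishes identically.

Equality therefore always holds in (6). So $F_W=\operatorname{Hom}_K(H\otimes W,-)$ is exact, which means that $H\otimes W$ is projective. ∎

## 5. Proof of (c)

By Morita theory, it suffices to show that, for an $(L,K)$-bimodule $P$, module functor structures on $P\otimes_K-$ correspond to comodule structures on $P$ satisfying (2).

Given such a comodule structure, define
$$c:P\otimes_K(X\otimes V)\to X\otimes(P\otimes_KV),\qquad p\otimes x\otimes v\mapsto p_{-1}x\otimes p_0\otimes v. \tag{7}$$
This map is natural, and by (2) it is well defined and $L$-linear. Its inverse is
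$$x\otimes p\otimes v\mapsto p_0\otimes S^{-1}(p_{-1})x\otimes v,$$
which is well defined by (2) and (4). Coassociativity and the counit axiom give the two module functor axioms.

Conversely, given a module functor structure $c$, put
$$\lambda(p)=c_{H,K}(p\otimes1\otimes1)\in H\otimes(P\otimes_KK)=H\otimes P.$$
Naturality with respect to $\hat x$ and $\hat v$ shows that $c$ is given by (7). The $L$-linearity of $c$ gives $\lambda(lp)=\lambda(l)\lambda(p)$. Applying $c$ to $pa\otimes1\otimes1=p\otimes a_{-1}\otimes a_0$ gives $\lambda(pa)=\lambda(p)\lambda(a)$. The associativity axiom for $c$, evaluated on $p\otimes1\otimes1\otimes1\in P\otimes_K(H\otimes H\otimes K)$, says that $\lambda$ is coassociative. The unit axiom says that $\lambda$ is counital. ∎

This completes the proof of the theorem.

## 6. Further consequences

Nothing in this section is needed above.

**The coarser classification.** Andruskiewitsch and Mombelli also classify the same categories by exact comodule algebras that are not direct sums of two nonzero $H$-ideals [AM, Theorem 1.25]. This follows from (a) and (c). Indeed, decompositions of the abelian category $K\text{-mod}$ correspond to decompositions $K=I\oplus J$ into ideals. The modules killed by an ideal $I$ are stable under the action exactly when $I$ is an $H$-ideal, as one sees from (1) by testing on $1\otimes\bar1\in H\otimes K/I$.

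**Projectivity of Hopf modules.** Let $K$ be $H$-simple, and let $V$ be a $K$-module with a left $H$-comodule structure satisfying $\lambda(av)=\lambda(a)\lambda(v)$. The coaction $V\to H\otimes V$ is $K$-linear and is split by $\varepsilon\otimes\mathrm{id}$. So $V$ is projective by (b). This is the finite-dimensional case of Skryabin's projectivity theorem.

**The dimension formula.** In §4, take $V=\operatorname{Hom}_k(K,k)$. Then $\dim F_W(V)=\dim(H\otimes W)$, and $\delta(V)=0$ determines $r$. Hence, for $H$-simple $K$ and all modules $V,W$,
$$\dim K\cdot\dim\operatorname{Hom}_K(H\otimes W,V)=\dim H\cdot\dim W\cdot\dim V.$$
This is the formula of [AM, §2.6], expressed through the space underlying the internal Hom.

**Arbitrary finite tensor categories.** The argument of §4 also proves the following implication, conjectured by Etingof and Ostrik and first proved in [CSZ].

**Proposition.** *Let $\mathcal C$ be a finite tensor category over an algebraically closed field. Let $A\ne0$ be an algebra in $\mathcal C$ whose only two-sided ideals are $0$ and $A$. Then the module category $\mathcal C_A$ of right $A$-modules is exact.*

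*Proof.* We use two standard facts [EGNO, §§4.5 and 7.9]. First, the Frobenius–Perron dimension $d$ on $\mathcal C$ is additive on short exact sequences, multiplicative, and positive on nonzero objects. Second, for $W$ in the finite category $\mathcal C_A$, the functor $X\mapsto X\otimes W$ has a right adjoint $G=\underline{\operatorname{Hom}}(W,-)$, and $G(X\otimes V)\cong X\otimes G(V)$.

Let $r$ be the maximum of $d(G(T))/d(T)$ over simple $T\in\mathcal C_A$, and put $\delta(V)=r\,d(V)-d(G(V))$. Since $G$ is left exact, (6) holds, with equality exactly when $G(V)\to G(V'')$ is onto. As in §4, the class $\mathcal Z=\{V:\delta(V)=0\}$ is closed under subquotients and tensoring, and it contains a simple module $T$.

The action $T\otimes A\to T$ corresponds by adjunction to a nonzero map of right $A$-modules $A\to{}^*T\otimes T$. This is also the algebra map representing $A$ in the matrix algebra ${}^*T\otimes T$. Its kernel is therefore a proper two-sided ideal, hence zero. So $A\in\mathcal Z$. Every module $V$ is a quotient of the free module $V\otimes A$, so $\delta$ vanishes identically and $G$ is exact.

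For projective $P\in\mathcal C$, the functor $\operatorname{Hom}_A(P\otimes W,-)\cong\operatorname{Hom}_{\mathcal C}(P,G(-))$ is then exact. Thus $P\otimes W$ is projective. ∎
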